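\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FSAT}{\mathsf{FSAT}}
\newcommand{\BPCP}{\mathsf{BPCP}}
\newcommand{\gate}{\mathsf{gate}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\fc}{\mathsf{fc}}
\newcommand{\ttt}{\mathsf{tt}}
\newcommand{\fff}{\mathsf{ff}}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Ztwo}{\mathbb Z_2}
\newcommand{\toot}{\leftrightarrow}

\title{Trakhtenbrot's Theorem with Three Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many atomic formulas a prenex sentence without equality needs for finite satisfiability (FSAT) to become undecidable. On the negative side, three atoms suffice, even with the fixed matrix $A\toot\neg(B\land C)$. This holds for function-free sentences with prefix $\forall\exists\forall^*$ and a single relation symbol of unrestricted arity, and for universal sentences over one unary relation and one binary function. Both are conservative reduction classes, so their unrestricted satisfiability problems are undecidable too, where the best earlier bound known to us is four atoms. The proof rests on a normal form that compresses an arbitrary sentence to three atoms. On the positive side, sentences with two atoms are decidable and have the finite model property over every signature. As an application, we show that the Bernays--Sch\"onfinkel class remains NEXPTIME-complete with three atoms.
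\end{abstract}

\section{Introduction}

Once Church and Turing had shown that first-order logic is undecidable, the decision problem turned into the question of how little syntax it takes to cause undecidability~\cite{BGG}. Trakhtenbrot's theorem~\cite{Tra} raises the same question for satisfiability in finite models (FSAT).

With respect to the signature, Kirst and Larchey-Wendling~\cite{KL} give a complete and mechanised answer. Their main theorem reduces the Post correspondence problem to FSAT whenever the signature has a relation of arity at least two, or a unary relation and a function of arity at least two. For one binary relation, further restrictions are known to be harmless. Hostert, Dudenhefner, and Kirst~\cite{HDK} use a minimal set of connectives, Nakamura~\cite{Nak} uses three variables, and Rybakov~\cite{Ryb} in addition makes the relation symmetric and irreflexive. In all these reductions, the prenex forms of the resulting sentences contain unboundedly many atoms.

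Bounding the number of atoms in a prenex sentence is itself a classical restriction. For unrestricted satisfiability, Lewis and Goldfarb~\cite{LG} proved in 1973 that function-free $\forall\exists\forall^*$ sentences with five atoms are undecidable, while two atoms were known to be decidable (see also~\cite{DG}). Goldfarb~\cite{Gol} lowered five to four. With function symbols, four atoms suffice even in Horn form~\cite{HW,DLPRW}. To our knowledge the case of three atoms has remained open, for finite as well as for unrestricted satisfiability. All of this concerns logic without equality. With equality and function symbols, two atoms are already undecidable~\cite{Wir}.

We settle the remaining case by showing that every sentence can be brought into the form
\[
\vec Q\vec x.\ P(\vec t_0)\toot\neg\bigl(P(\vec t_1)\land P(\vec t_2)\bigr)
\]
without affecting its satisfiability or its finite satisfiability. The general plan of letting one formula play the part of many, by means of additional arguments, is familiar from the works on few atoms cited above. To make do with three atoms, we first rewrite the matrix as a list of NAND gates in which each of the three columns of relation symbols is \emph{strictly increasing}. A gate can then be selected by the first position at which a tuple of variables changes its value. Repeating variables suitably moves this position to the index of the required symbol, so the selection costs no atom.

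Two obstacles remain. The selecting tuple may be constant, and the arguments of the gates that were not selected are still visible to $P$. We overcome the first with two extra arguments and the second with a chain of gates that carries unwanted arguments out of sight.

\smallskip
Our results are as follows:
\begin{itemize}
\item we give a three-atom normal form for first-order sentences (Theorem~\ref{thm:nf} and Corollary~\ref{cor:nf});
\item we obtain two conservative reduction classes with three atoms, one of them with the prefix $\forall\exists\forall^*$ of Lewis and Goldfarb (Theorem~\ref{thm:classes});
\item we show that three is optimal over every signature (Theorem~\ref{thm:two});
\item we strengthen the main theorem of~\cite{KL} to three atoms for all of its signatures with an at least binary function, and for all signatures with relations of unbounded arity (Theorem~\ref{thm:full}). Over a single binary relation no such bound can hold for prenex sentences, and there we show that two distinct atoms suffice if variables may be requantified (Theorem~\ref{thm:binary}).
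\end{itemize}

\noindent
Section~\ref{sec:prelim} fixes notation and states the results we import. Section~\ref{sec:system} builds the list of gates and Section~\ref{sec:compress} compresses it to a single gate. Section~\ref{sec:dec} contains the decidability results, and Section~\ref{sec:class} puts both sides together. Section~\ref{sec:app} applies the normal form to complexity, and Section~\ref{sec:disc} discusses limitations and open questions.

\section{First-Order Satisfiability with Few Atoms}\label{sec:prelim}

\subsection{Syntax and Semantics}

We work in classical mathematics. Formulas contain no equality unless we say so, and domains are non-empty. The symbols of a signature $\Sigma$ are assumed to be enumerable, with decidable identity and computable arities. We write $|R|$ for the arity of $R$. An \emph{algebra} is a domain with an interpretation of the function symbols, so a model is an algebra with an interpretation of the relation symbols. An \emph{atom} is a formula $R(\vec t\,)$.

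\begin{definition}
A \emph{$k$-atom sentence} is a prenex sentence whose matrix contains at most $k$ distinct atoms. We write $\FSAT(\Sigma)$ for the finite satisfiability problem over $\Sigma$ and $\FSAT_k(\Sigma)$ for its restriction to $k$-atom sentences. We abbreviate
\[
\gate(A;B,C)\ :=\ A\toot\neg(B\land C).
\]
A \emph{gate sentence} is a prenex sentence with a matrix $\gate(P(\vec t_0);P(\vec t_1),P(\vec t_2))$.
\end{definition}

The following is read off the truth table.

\begin{fact}\label{fact:gate}
Each of $\gate(A;A,B)$ and $\gate(A;B,A)$ is equivalent to $A\land\neg B$.
\end{fact}

For a non-constant tuple $\vec s=(s_0,\dots,s_m)$, its \emph{first change} $\fc(\vec s\,)$ is the least $i$ with $s_i\ne s_0$. For $1\le v\le m$ we set
\[
\code^m_v(a,b):=(\underbrace{a,\dots,a}_{v},\underbrace{b,\dots,b}_{m+1-v}),
\]
so that $\fc(\code^m_v(a,b))=v$ if $a\neq b$. Two distinct elements can be obtained from an existential quantifier.

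\begin{fact}\label{fact:double}
Let the prenex sentence $\vec Q\vec x.\,\psi$ have a model over $D$, let $p<q$, and let $x_q$ be existentially quantified. Then $\vec Q\vec x.\,\psi\land x_p\ne x_q$ has a model over $D\times\{0,1\}$.
\end{fact}

\begin{proof}
Let $\pi$ be the projection to $D$. Interpret $R(\vec e\,)$ as $R(\pi\vec e\,)$ and $f(\vec e\,)$ as $(f(\pi\vec e\,),0)$. Then $\psi$ holds at $\vec e$ iff it holds at $\pi\vec e$. Choose the first components of all witnesses as in the given model, and choose the second component of $x_q$ opposite to that of $x_p$.
\end{proof}

\subsection{Reductions}

We write $\preceq$ for computable many-one reducibility and $\BPCP$ for the Post correspondence problem over a binary alphabet. Our starting point is the following classification.

\begin{theorem}[{\cite[Section~6]{KL}}]\label{thm:KL}
We have $\BPCP\preceq\FSAT(\Sigma)$ if $\Sigma$ has a relation symbol of arity at least $2$, or a unary relation symbol and a function symbol of arity at least $2$. For all other $\Sigma$, the problem $\FSAT(\Sigma)$ is decidable.
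\end{theorem}

A class of sentences is a \emph{conservative reduction class} if some computable map sends every first-order sentence $\varphi$ to a sentence of the class that is satisfiable iff $\varphi$ is, and finitely satisfiable iff $\varphi$ is. Satisfiability is undecidable for such a class, and by Theorem~\ref{thm:KL}, $\BPCP$ reduces to its finite satisfiability problem.

\begin{theorem}[{\cite{KMW,GK}, see \cite[Section~3.1]{BGG}}]\label{thm:AEA}
The function-free prenex sentences with prefix $\forall\exists\forall$ form a conservative reduction class.
\end{theorem}

\section{Encoding a Matrix as an Ordered List of Gates}\label{sec:system}

Throughout this section and the next, we fix a quantifier-free formula $\psi(\vec x)$. It may contain function symbols, and its relation symbols $R_1,\dots,R_s$ have arity at most $r$. We assume that $\psi$ is built from literals, $\top$, and $\bot$ by binary conjunctions and disjunctions nested to depth at most $d$. We set
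\[
n:=2d,\qquad \ell:=n+4,\qquad \lambda:=s+3+r.
\]

\subsection{The Rules}

We first lay out $\psi$ as one long tuple of terms, using two new variables $z$ and $z'$. For $1\le h\le s+2$ and a tuple $\vec t$ of at most $r$ terms, let
\[
\langle h;\vec t\,\rangle:=(\code^{s+2}_h(z,z'),\ \vec t,\ z,\dots,z),
\]
padded to length $\lambda$. With empty $\vec t$, put $\ttt:=\langle s+1;\,\rangle$ and $\fff:=\langle s+2;\,\rangle$. For a subformula $\chi$ of depth at most $i$, the tuple $[\chi]_i$ of length $2^{2i+1}\lambda$ is defined by
\begin{align*}
[R_h(\vec t\,)]_0&:=(\langle h;\vec t\,\rangle,\fff), & [\top]_0&:=(\ttt,\fff), &
[\chi\land\chi']_{i+1}&:=([\chi]_i,[\chi]_i,[\chi']_i,[\chi']_i),\\
[\neg R_h(\vec t\,)]_0&:=(\ttt,\langle h;\vec t\,\rangle), & [\bot]_0&:=(\ttt,\ttt), &
[\chi\lor\chi']_{i+1}&:=([\chi]_i,[\chi']_i,[\chi]_i,[\chi']_i).
\end{align*}
If $\chi$ has depth $0$, then $[\chi]_{i+1}$ consists of four copies of $[\chi]_i$. We write $\vec t_\psi:=[\psi]_d$.

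Next we introduce auxiliary relation symbols, ordered as follows:
\begin{multline*}
Y<T<L<L'<G_0<\dots<G_n=H_0\\
<T_1<H_1<H_2<T_2<H_3<H_4<\dots<T_\ell<H_{2\ell-1}<H_{2\ell}<W.
\end{multline*}
Here $G_n$ and $H_0$ are two names for one symbol. The symbols $Y,T,T_i,W$ are nullary, and $|L|=|L'|=\lambda$, $|G_i|=2^{i+1}\lambda$, and $|H_i|=|G_n|$. We identify the symbols with the numbers $1,\dots,m$ in this order. The symbols below $H_0$ are then exactly $1,\dots,\ell$.

The \emph{rules} are the following gates, numbered $1,\dots,N$ from top to bottom. The two rules of the fifth group are listed together for $i=1$, then for $i=2$, and so on.
\[
\begin{array}{ll}
\gate(T;\ Y,\ T)\\[2pt]
\gate(L'(\vec u);\ T,\ L(\vec u))\\[2pt]
\gate(G_0(\vec u,\vec v);\ L(\vec u),\ L'(\vec v))\\[2pt]
\gate(G_i(\vec u,\vec v);\ G_{i-1}(\vec u),\ G_{i-1}(\vec v)) & (i=1,\dots,n)\\[2pt]
\left.\begin{array}{@{}l}
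\gate(H_{2i-1}(\vec u);\ H_{2i-2}(\vec u),\ T_i)\\[2pt]
\gate(H_{2i}(\vec u);\ T_i,\ H_{2i-1}(\vec u))
\end{array}\right\} & (i=1,\dots,\ell)\\[10pt]
\gate(W;\ W,\ H_{2\ell}(\vec t_\psi))
\end{array}
\]
In each rule $e<N$, the entries of $\vec u$ and $\vec v$ are distinct variables that are \emph{private}, i.e.\ used in no other rule. Only rule $N$ mentions $\vec x$, $z$, $z'$, or function symbols.

For $j\in\{0,1,2\}$, let $\alpha_j(e)$ be the symbol and $\vec\tau_{e,j}$ the argument tuple of the $j$-th atom of rule $e$. We call $\alpha_0(e)$ the \emph{head} of the rule.

\begin{fact}\label{fact:mono}
The maps $\alpha_0,\alpha_1,\alpha_2:\{1,\dots,N\}\to\{1,\dots,m\}$ are strictly increasing.
\end{fact}

\begin{proof}
Their successive values are
\begin{align*}
\alpha_0:\quad& T,\ L',\ G_0,\dots,G_n,\ H_1,H_2,\dots,H_{2\ell},\ W,\\
\alpha_1:\quad& Y,\ T,\ L,\ G_0,\dots,G_{n-1},\ H_0,T_1,H_2,T_2,\dots,H_{2\ell-2},T_\ell,\ W,\\
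\alpha_2:\quad& T,\ L,\ L',\ G_0,\dots,G_{n-1},\ T_1,H_1,T_2,H_3,\dots,T_\ell,H_{2\ell-1},\ H_{2\ell}.\qedhere
\end{align*}
\end{proof}

\subsection{Correctness of the Rules}

A \emph{solution} is an interpretation of the auxiliary symbols that satisfies rules $1,\dots,N-1$ under all assignments. By Fact~\ref{fact:gate}, the remaining rule asserts $W\land\neg H_{2\ell}(\vec t_\psi)$. We show that this amounts to $\psi$.

\begin{lemma}\label{lem:rules}
The following hold over every algebra.
\begin{enumerate}
\item For every interpretation of $R_1,\dots,R_s$ there is a solution in which $W$ is true and $\psi\land z\ne z'\to\neg H_{2\ell}(\vec t_\psi)$ holds under all assignments.
\item For every solution and all elements $a,b$ there is an interpretation of $R_1,\dots,R_s$ such that $\neg H_{2\ell}(\vec t_\psi)\to\psi$ holds under all assignments with $z=a$ and $z'=b$.
\end{enumerate}
\end{lemma}

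\begin{proof}
In every solution, $T$ is true by Fact~\ref{fact:gate}, so $L'$ is the complement of $L$. Hence
\begin{align*}
\neg G_0(\vec u,\vec v)&\ \toot\ L(\vec u)\land\neg L(\vec v),\\
\neg G_{i+2}(\vec u_1,\vec u_2,\vec u_3,\vec u_4)&\ \toot\ \bigl(\neg G_i(\vec u_1)\lor\neg G_i(\vec u_2)\bigr)\land\bigl(\neg G_i(\vec u_3)\lor\neg G_i(\vec u_4)\bigr).
\end{align*}
Let $\chi^L$ result from $\chi$ by replacing each leaf $\xi$ (a literal, $\top$, or $\bot$) with $L(\vec s_1)\land\neg L(\vec s_2)$, where $[\xi]_0=(\vec s_1,\vec s_2)$. Induction on $i$ gives $\neg G_{2i}([\chi]_i)\toot\chi^L$. In particular, every solution satisfies
\begin{equation}\label{eq:tree}
\neg H_0(\vec t_\psi)\toot\psi^L.
\end{equation}

For (1), split an argument tuple of $L$ into its first $s+3$ entries $\vec c$ and the rest $\vec a$. Let $L(\vec c,\vec a)$ hold iff $\vec c$ is non-constant and either $\fc(\vec c\,)=s+1$, or $\fc(\vec c\,)=h\le s$ and $R_h$ holds of the first $|R_h|$ entries of $\vec a$. If $z\ne z'$, then $L(\ttt)$ is true, $L(\fff)$ is false, and $L(\langle h;\vec t\,\rangle)\toot R_h(\vec t\,)$, so $\psi^L\toot\psi$. Make $Y$ false and $T,T_i,W$ true, and define $L'$, the $G_i$, and the $H_i$ by the rules they head. This is a solution. Each $H_i$ with $i\geq1$ is the complement of $H_{i-1}$, so $H_{2\ell}$ equals $H_0$ and \eqref{eq:tree} gives the claim.

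For (2), define $R_h(\vec c\,):=L(\code^{s+2}_h(a,b),\vec c,a,\dots,a)$. If $z=a$ and $z'=b$, every leaf is implied by its replacement, so $\psi^L\to\psi$. Moreover, if $H_{2i}(\vec u)$ is false, then its rule makes $T_i$ and $H_{2i-1}(\vec u)$ true, and the rule for $H_{2i-1}$ then makes $H_{2i-2}(\vec u)$ false. Thus $\neg H_{2\ell}(\vec t_\psi)$ implies $\neg H_0(\vec t_\psi)$, and we conclude by \eqref{eq:tree}.
\end{proof}

\subsection{Consistent Padding}

The chain $H_1,\dots,H_{2\ell}$ contributes nothing to Lemma~\ref{lem:rules}. Its purpose is the next lemma. After compression, an atom standing for a symbol $v$ will also carry arguments $J(v,w)$ for every other symbol $w$. These must not depend on the rule in which $v$ is used. We are free to choose them, except that rule $N$ always inserts a value of $\vec t_\psi$.

\begin{lemma}[Padding]\label{lem:pad}
Let $D$ be a set, $a\in D$, and $\vec c\in D^{|H_0|}$. There are tuples $J(v,w)\in D^{|w|}$ for $1\le v,w\le m$ such that:
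\begin{enumerate}
\item for all $e\le N$ and $e'<N$, some assignment to the private variables of rule $e'$ gives $\vec\tau_{e',j}$ the value $J(\alpha_j(e),\alpha_j(e'))$ simultaneously for $j=0,1,2$;
\item for all $e<N$ we have $J(\alpha_2(e),H_{2\ell})=\vec c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\{1,2\}$, let $\delta_j$ be the partial map $\alpha_0(e)\mapsto\alpha_j(e)$ on symbols. Put $j_i:=1$ for odd $i$ and $j_i:=2$ for even $i$. For $i\ge1$, the rule with head atom $H_i(\vec u)$ has $H_{i-1}(\vec u)$ in position $j_i$, and its remaining atom is nullary. Define sets of symbols by
\[
K_{2\ell}:=\{\alpha_2(e)\mid e<N\},\qquad K_{i-1}:=\delta_{j_i}(K_i)\quad(1\le i\le 2\ell).
\]
As the $\alpha_j$ are injective, we have for all $e\le N$ and $1\le i\le2\ell$ that
\begin{equation}\label{eq:K}
\alpha_0(e)\in K_i\iff\alpha_{j_i}(e)\in K_{i-1}.
\end{equation}

We claim that $K_0=\emptyset$. Note that $K_{2i-2}=\delta_1(\delta_2(K_{2i}))$. Every member of $K_{2\ell}$ is some $T_i$, some $H_{2i-1}$, or at most $\ell$. The map $\delta_1\circ\delta_2$ is undefined on $T_i$, which heads no rule, and on $H_{2i-1}$, since $\delta_2(H_{2i-1})=T_i$. For a head $v\le\ell$, the first four groups of rules show $\delta_2(v)\le v$ and $\delta_1(v)<v$. By induction, $K_{2\ell-2i}\subseteq\{1,\dots,\ell-i\}$ for $1\le i\le\ell$, and $i=\ell$ proves the claim.

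Now let $J(v,w):=\vec c$ if $w=H_i$ and $v\in K_i$ for some $i$, and let $J(v,w):=(a,\dots,a)$ otherwise. Then (2) holds by the choice of $K_{2\ell}$. For (1), suppose first that rule $e'$ has head $H_i$ with $i\ge1$. We only need $J(\alpha_0(e),H_i)=J(\alpha_{j_i}(e),H_{i-1})$, which follows from \eqref{eq:K}. Any other rule $e'<N$ mentions only symbols up to $H_0$. Since $K_0=\emptyset$, all entries of the three required tuples are then $a$, and we assign $a$ to every private variable.
\end{proof}

\section{Compressing the Rules to a Single Gate}\label{sec:compress}

We now merge the $N$ rules into one. Fix two variables $x_p,x_q$ among $\vec x$. Take new variables $y_0,\dots,y_N$, where $y_0$ is $z$ and $y_N$ is $z'$. Let $P$ be a relation symbol of arity $2+(m+1)+\sum_{w=1}^m|w|$. For $j\in\{0,1,2\}$ we form the atom
\[
A_j:=P(\vec f_j;\ \vec s_j;\ \vec b_{j,1};\dots;\vec b_{j,m})
\]
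from three kinds of arguments.
\begin{itemize}
\item The \emph{flags} are $\vec f_0:=\vec f_1:=(x_p,x_q)$ and $\vec f_2:=(y_0,y_N)$.
\item The \emph{selector} is $\vec s_j:=(y_{c_j(0)},\dots,y_{c_j(m)})$, where $c_j(v)$ is the number of rules $e$ with $\alpha_j(e)\le v$. It starts with $y_0$ and ends with $y_N$.
\item The \emph{block} $\vec b_{j,w}$ is $\vec\tau_{e,j}$ if $w=\alpha_j(e)$. If $w$ is not in the image of $\alpha_j$, it is a tuple of $|w|$ distinct \emph{filler} variables occurring nowhere else.
\end{itemize}
By Fact~\ref{fact:mono}, the blocks are well defined and
\begin{equation}\label{eq:count}
c_j(\alpha_j(e))=e,\qquad\qquad c_j(v)<e\iff v<\alpha_j(e).
\end{equation}
Let $\vec w$ list the $y_i$, the private variables, and the fillers, and put
\[
\theta(\vec x):=\forall\vec w.\ \gate(A_0;A_1,A_2).
\]

\begin{theorem}[Normal form]\label{thm:nf}
Let $\varphi=\vec Q\vec x.\,\psi$ be a prenex sentence in which some quantifier other than the first is existential. One can compute a gate sentence $\varphi^\dagger$ with prefix $\vec Q\,\forall^*$ and no new function symbols such that:
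\begin{enumerate}
\item if $\varphi$ has a model over $D$, then $\varphi^\dagger$ has a model over $D\times\{0,1\}$;
\item if $\varphi^\dagger$ has a model, then $\varphi$ has a model with the same algebra.
\end{enumerate}
The arity of the relation symbol of $\varphi^\dagger$ depends only on the parameters $d,s,r$ of $\psi$.
\end{theorem}

\begin{proof}
Put $\psi$ in negation normal form, choose $p<q$ with $x_q$ existential, and let $\varphi^\dagger:=\vec Q\vec x.\,\theta$. An implication that holds under all assignments is preserved when both sides are prefixed with $\vec Q\vec x$. So (1) follows from Fact~\ref{fact:double} and Lemma~\ref{lem:sound} below, and (2) from Lemma~\ref{lem:complete}.
\end{proof}

\begin{lemma}\label{lem:sound}
Over any algebra, for every interpretation of $R_1,\dots,R_s$ there is an interpretation of $P$ such that $\psi\land x_p\ne x_q\to\theta$ holds under all assignments.
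\end{lemma}

\begin{proof}
Take the solution of Lemma~\ref{lem:rules}(1) and write $X_v$ for its interpretation of the symbol $v$. For $\vec s=(s_0,\dots,s_m)$ define
\[
P(a,a';\ \vec s;\ \vec a_1;\dots;\vec a_m)\ :\iff\
\begin{cases}
a\ne a' & \text{if } s_0=s_m,\\
X_v(\vec a_v)\ \text{ for } v=\fc(\vec s\,) & \text{if } s_0\ne s_m.
\end{cases}
\]
Consider values of $\vec x$ satisfying $\psi\land x_p\ne x_q$, and arbitrary values of $\vec w$.

If $y_0=y_N$, all three atoms fall under the first case. Then $A_0$ and $A_1$ are true and $A_2$ is false, so the gate holds.

If $y_0\ne y_N$, let $e:=\fc(y_0,\dots,y_N)$. By \eqref{eq:count}, the entries of $\vec s_j$ before position $\alpha_j(e)$ are among $y_0,\dots,y_{e-1}$, and the entry at that position is $y_e$. Hence $\fc(\vec s_j)=\alpha_j(e)$, and $A_j$ is equivalent to $X_{\alpha_j(e)}(\vec\tau_{e,j})$. The gate is therefore an instance of rule $e$. For $e<N$ it holds in every solution. For $e=N$ it holds because $W$ is true and $\psi\land z\ne z'$ gives $\neg H_{2\ell}(\vec t_\psi)$.
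\end{proof}

\begin{lemma}\label{lem:complete}
Over any algebra, for every interpretation of $P$ there is an interpretation of $R_1,\dots,R_s$ such that $\theta\to\psi$ holds under all assignments.
\end{lemma}

\begin{proof}
We may assume that some tuple $\vec x^{\,\circ}$ satisfies $\theta$. Let $a:=x^\circ_p$ and $b:=x^\circ_q$, which need not be distinct. Let $\vec c$ be the value of $\vec t_\psi$ for $\vec x=\vec x^{\,\circ}$, $z=a$, and $z'=b$. Take $J$ from Lemma~\ref{lem:pad} for $a$ and $\vec c$. For a symbol $v$ and a tuple $\vec a$ of length $|v|$, abbreviate
\[
E_v(\vec a):=\bigl(\code^m_v(a,b);\ J(v,1);\dots;J(v,v-1);\ \vec a;\ J(v,v+1);\dots;J(v,m)\bigr),
\]
and interpret $v$ by $X_v(\vec a):=P(a,b;E_v(\vec a))$.

Fix a rule $e$. If $e<N$, assign $\vec x^{\,\circ}$ to $\vec x$ and arbitrary values to the private variables of rule $e$. If $e=N$, assign to $\vec x$ any tuple satisfying $\theta$. In both cases, complete the assignment as follows:
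\begin{itemize}
\item let $y_i:=a$ for $i<e$ and $y_i:=b$ for $i\ge e$, so that $z=a$ and $z'=b$;
\item for each rule $e'<N$ other than $e$, assign its private variables by Lemma~\ref{lem:pad}(1);
\item give each block of fillers $\vec b_{j,w}$ the value $J(\alpha_j(e),w)$.
\end{itemize}
These choices concern disjoint sets of variables. By \eqref{eq:count}, the selector $\vec s_j$ has the value $\code^m_{\alpha_j(e)}(a,b)$.

We check that every block $\vec b_{j,w}$ with $w\ne\alpha_j(e)$ has the value $J(\alpha_j(e),w)$. For fillers and for blocks from rules $e'<N$, this is how the assignment was chosen. Blocks from rule $N$ need to be considered only if $e<N$. The only non-empty one is $\vec b_{2,H_{2\ell}}=\vec t_\psi$, and its value $\vec c$ is correct by Lemma~\ref{lem:pad}(2). Since $\theta$ holds, we obtain under this assignment
\begin{equation}\label{eq:inst}
\gate\Bigl(P\bigl(\vec f_0;E_{\alpha_0(e)}(\vec\tau_{e,0})\bigr);\ P\bigl(\vec f_1;E_{\alpha_1(e)}(\vec\tau_{e,1})\bigr),\ P\bigl(\vec f_2;E_{\alpha_2(e)}(\vec\tau_{e,2})\bigr)\Bigr).
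\end{equation}

For $e<N$, all three flags have the value $(a,b)$. So \eqref{eq:inst} is rule $e$ for the relations $X_v$, at arbitrary values of its private variables. Hence the $X_v$ form a solution. Let $R_1,\dots,R_s$ be given by Lemma~\ref{lem:rules}(2) for this solution and $a,b$.

For $e=N$, the first two atoms of \eqref{eq:inst} are both $P(x_p,x_q;E_W())$, and the third is $X_{H_{2\ell}}(\vec t_\psi)$. The third is therefore false by Fact~\ref{fact:gate}, and Lemma~\ref{lem:rules}(2) yields $\psi$. As the value of $\vec x$ was any tuple satisfying $\theta$, this proves $\theta\to\psi$.
\end{proof}

At the price of two leading existential quantifiers, the domain need not change at all.

\begin{corollary}\label{cor:nf}
From every sentence $\varphi$ one can compute a gate sentence that has a model on exactly the same algebras with at least two elements as $\varphi$.
\end{corollary}

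\begin{proof}
Put $\varphi$ in prenex form and add two vacuous quantifiers $\exists x_p\exists x_q$ in front. Their witnesses can be chosen distinct, so Lemmas~\ref{lem:sound} and~\ref{lem:complete} apply without Fact~\ref{fact:double}.
\end{proof}

\section{Decidability Results}\label{sec:dec}

We turn to the two limits of the construction: the number of atoms cannot be lowered, and in the absence of functions the arity of $P$ cannot be bounded.

\subsection{Sentences with Two Atoms}

Decidability of satisfiability for function-free two-atom sentences is classical~\cite{DG,LG}. Since we need finite models and function symbols as well, we give a direct proof. Finite models of inequations between terms go back to Gladstone~\cite{Gla}. The use of affine operations over $\Ztwo$ that move a coordinate along a path of a term, possibly flipping it, is due to Braitt, Hobby, and Silberger~\cite{BHS}. We combine it with the unification rules of Martelli and Montanari~\cite{MM}.

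\begin{lemma}\label{lem:affine}
If a finite system $E$ of equations between terms has no unifier, then it has no solution in some algebra that is a finite $\Ztwo$-vector space with affine operations.
\end{lemma}

\begin{proof}
Consider infinite words over the letters $(f,i,b)$, where $f$ is a function symbol, $0\le i\le|f|$, and $b\in\Ztwo$. Let $B$ be a finite set of such words that is closed under deleting the first letter. The algebra $\Alg_B$ has the domain $\Ztwo^B$ and the affine operations
\[
f(a_1,\dots,a_{|f|})\bigl((g,i,b)\beta\bigr):=
\begin{cases}
0 & \text{if } g\ne f,\\
b & \text{if } g=f \text{ and } i=0,\\
b+a_i(\beta) & \text{if } g=f \text{ and } i\ge1.
\end{cases}
\]
For $B\subseteq B'$, restriction is a homomorphism $\Alg_{B'}\to\Alg_B$. We find $B$ such that $E$ has no solution in $\Alg_B$, by lexicographic induction on the number of variables and the size of $E$. As $E$ has no unifier, it contains an equation. Up to symmetry there are five cases.
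\begin{itemize}
\item The equation is $x=x$. Delete it and use the induction hypothesis.
\item It is $x=t$, and $x$ does not occur in $t$. Delete it and substitute $t$ for $x$. The new system has fewer variables and no unifier, and it is solved by every solution of $E$. So its set $B$ works for $E$.
\item It is $f(\vec s\,)=f(\vec t\,)$. Replace it with the equations $s_i=t_i$. The new system is smaller and has no unifier, so it has no solution in some $\Alg_B$. Let $B':=B\cup\{(f,i,0)\beta\mid 1\le i\le|f|,\ \beta\in B\}$. In a solution of $E$ in $\Alg_{B'}$, the coordinate $(f,i,0)\beta$ gives $s_i(\beta)=t_i(\beta)$. Its restriction would thus solve the new system in $\Alg_B$.
\item It is $f(\vec s\,)=g(\vec t\,)$ with $f\ne g$. For $B:=\{(f,0,1)^\omega\}$, the two sides have the values $1$ and $0$.
\item It is $x=t$, and $x$ is a proper subterm of $t$. Let a path from the root of $t$ to $x$ pass through argument $i_1$ of $f_1$, \dots, argument $i_h$ of $f_h$. Let $B$ consist of the suffixes of $\beta:=\bigl((f_1,i_1,1)(f_2,i_2,0)\cdots(f_h,i_h,0)\bigr)^\omega$. Then $t(\beta)=1+x(\beta)$ under every assignment.\qedhere
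\end{itemize}
\end{proof}

\begin{theorem}\label{thm:two}
Every satisfiable two-atom sentence has a finite model, and $\FSAT_2(\Sigma)$ is decidable for every $\Sigma$.
\end{theorem}

\begin{proof}
Skolemisation preserves satisfiability, finite satisfiability, and the bound on atoms. So consider $\forall\vec x.\,\mu(A,B)$ with a Boolean function $\mu$. If $\mu$ is constantly false, there is no model. Otherwise, a one-element model exists if $\mu(0,0)$ or $\mu(1,1)$ is true, or if $A$ and $B$ have different relation symbols.

In the remaining cases, up to swapping the atoms, the matrix is $P(\vec s\,)\toot\neg P(\vec t\,)$ or $P(\vec s\,)\land\neg P(\vec t\,)$. In the second case we rename the variables of $\vec t$ apart from those of $\vec s$, which gives an equivalent sentence. If $\vec s$ and $\vec t$ are unifiable, the matrix has a contradictory instance and there is no model. Since unifiability is decidable, it remains to find a finite model when they are not.

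Take the algebra of Lemma~\ref{lem:affine} for the system $\vec s=\vec t$. The map sending an assignment to the value of $\vec s+\vec t$ is affine and never zero. Its image is an affine subspace missing $0$, so some linear form $\eta$ is constantly $1$ on it. Let $P(\vec a)$ hold iff $\eta(\vec a)=1$. Then $P(\vec s\,)\toot\neg P(\vec t\,)$ holds under all assignments, which settles the first case. In the second case the two atoms share no variable, so their truth values are constant. Either $P$ or its complement then gives a model.
\end{proof}

\subsection{Relational Signatures of Bounded Arity}

\begin{fact}\label{fact:bounded}
If $\Sigma$ has no function symbol of positive arity and its relation symbols have bounded arity, then $\FSAT_k(\Sigma)$ is decidable for each $k$.
\end{fact}

\begin{proof}
With arities at most $r$, a matrix with $k$ atoms contains at most $kr$ variables and constants. Delete vacuous quantifiers, rename variables and symbols canonically, and replace the matrix with a canonical formula having the same truth table. Only finitely many sentences can result, so a finite table decides the problem.
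\end{proof}

\section{Final Signature Classification}\label{sec:class}

\subsection{Prenex Sentences}

We first draw the consequences of the normal form for two particularly small classes.

\begin{theorem}\label{thm:classes}
Each of the following is a conservative reduction class:
\begin{enumerate}
\item the function-free gate sentences with prefix $\forall\exists\forall^*$;
\item the sentences $\forall\vec x.\ U(t_0)\toot\neg(U(t_1)\land U(t_2))$, where $U$ is a unary relation symbol and the $t_j$ are built from variables and one binary function symbol $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (1) follows from Theorems~\ref{thm:AEA} and~\ref{thm:nf}.

For (2), take a sentence of class (1), with prefix $\forall x\exists x'\forall\vec y$ and a relation symbol $P$ of arity $h\ge1$. Delete $\exists x'$, substitute $f(x,x)$ for $x'$, and replace each atom $P(t_1,\dots,t_h)$ with
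\[
U\bigl(f(t_1,f(t_2,\dots f(t_h,t_h)\dots))\bigr).
\]
A model of the new sentence gives a model of the old one on the same domain: define $P$ by the displayed formula and take $f(x,x)$ as the witness.

Conversely, let $(D,P)$ be a model of the old sentence, with a Skolem function $g:D\to D$ for $x'$. On $D\times D^h$, which is finite if $D$ is, define
\[
f\bigl((a,\vec a),(b,\vec b)\bigr):=\bigl(g(a),(a,b_1,\dots,b_{h-1})\bigr),\qquad U\bigl((a,\vec a)\bigr):=P(\vec a).
\]
Let $\pi$ be the first projection. Then $\pi f(e,e)=g(\pi e)$, and the second component of $f(e_1,f(e_2,\dots f(e_h,e_h)\dots))$ is $(\pi e_1,\dots,\pi e_h)$. So under any assignment, each new atom has the truth value of the old atom under the projected assignment with $x'=g(x)$. Hence the new sentence holds.
\end{proof}

\begin{theorem}[Three-Atom Trakhtenbrot]\label{thm:full}
There is a number $r_0$ such that $\BPCP\preceq\FSAT_3(\Sigma)$, by a reduction producing only gate sentences, whenever one of the following holds:
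\begin{description}
\item[(a)] the arities of the relation symbols of $\Sigma$ are unbounded;
\item[(b)] $\Sigma$ has a relation symbol of positive arity and a function symbol of arity at least $2$;
\item[(c)] $\Sigma$ has a relation symbol of arity at least $r_0$ and a function symbol of positive arity.
\end{description}
\end{theorem}

\begin{proof}
A symbol of positive arity can be replaced with one of larger arity by repeating the last argument. This preserves finite satisfiability and the shape of a gate sentence. So (a) and (b) follow from Theorems~\ref{thm:KL} and~\ref{thm:classes}, where for (a) we search $\Sigma$ for a symbol of sufficient arity.

For (c), we use that every enumerable set of natural numbers is Diophantine~\cite{Mat}. This gives a fixed finite system $E(x_1,\dots,x_h)$ of equations of the forms $x=1$, $x+y=w$, and $x\cdot y=w$ such that $\BPCP$ reduces to the set of those $i$ for which $E$ has a solution in $\mathbb N$ with $x_1=i$.

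Let $\chi$ be the usual sentence with equality stating that $<$ is a linear order with at least two elements, that the unary function $g$ is the successor except that it fixes the maximum, and that two ternary relations obey the recursion laws for the graphs of addition and multiplication. Up to isomorphism, its finite models are the initial segments $\{0,\dots,M\}$ of $\mathbb N$ with $M\geq 1$ and the induced graphs. Expressing $E$ in this vocabulary, we see that
\[
\chi\ \land\ \exists x_0x_1\dots x_h.\ (\forall y.\,\neg\, y<x_0)\ \land\ x_1=g^i(x_0)\ \land\ g(x_1)\ne x_1\ \land\ E
\]
has a finite model iff $E$ has a solution with $x_1=i$. Replace equality with a new relation symbol and add the axioms making it a congruence, which preserves finite satisfiability. Let $\varphi_i$ be a prenex form of the result. The sentences $\varphi_i$ differ only in the term $g^i(x_0)$. By Theorem~\ref{thm:nf}, all $\varphi_i^\dagger$ are therefore gate sentences over $g$ and one relation symbol of a fixed arity $r_0$.
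\end{proof}

By Theorem~\ref{thm:two}, the number three cannot be lowered in any of these cases. Together with Theorem~\ref{thm:KL} and Fact~\ref{fact:bounded}, we obtain the following picture of $\FSAT_3(\Sigma)$.
\begin{center}
\begin{tabular}{l|l|l}
function arities & decidable if relation arities are & undecidable if relation arities are\\\hline
all $0$ & bounded & unbounded\\
maximum $1$ & all at most $1$ & not all below $r_0$\\
some at least $2$ & all $0$ & not all $0$
\end{tabular}
\end{center}
The first and last rows are exhaustive. The middle row leaves open the signatures whose largest relation arity lies between $2$ and $r_0-1$.

\subsection{The Binary Signature}

Fact~\ref{fact:bounded} rules out a prenex version of Theorem~\ref{thm:full} for a single binary relation. The number of distinct atoms can still be bounded there if each atom may recur under different quantifiers. This is a much weaker restriction, under which Andr\'eka and N\'emeti~\cite{AN} work with the single ternary atom $P(x,y,z)$. Like them, we simulate substitution by quantification, following Tarski.

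\begin{theorem}\label{thm:binary}
If $R$ has arity at least $2$, then $\BPCP$ reduces to finite satisfiability of sentences, not necessarily prenex, that use only the variables $x,y,z$ and the atoms $R(x,y,\dots,y)$ and $R(z,y,\dots,y)$.
\end{theorem}

\begin{proof}
We may take $R$ to be binary. The sentences with three variables and one binary relation form a conservative reduction class~\cite{Nak}, so we start from such a sentence about directed graphs.

We first pass to simple graphs, allowing equality. Attach two leaves to each vertex of a directed graph, replace each arc $(u,v)$ with a walk $u,a,b,c,v$ through three new vertices, and put $a$ on a triangle with two further new vertices. The original vertices are those with a neighbour of degree one. Two of them form an arc $(u,v)$ iff there is a walk $u,a,b,c,v$ in which $a$ lies on a triangle and $b,c$ are neither original nor on a triangle. Both conditions are expressible with three variables and equality. Relativise the sentence to original vertices, substitute the definition of arcs, and assert that an original vertex exists. The resulting sentence $\varphi$ in the variables $x,y,z$ holds in some finite simple graph iff the given sentence has a finite model.

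Now read $R$ as membership and define
\begin{gather*}
x\approx z:=\forall y.\,R(x,y)\toot R(z,y),\qquad
x\sim z:=\neg(x\approx z)\land\exists y.\,R(x,y)\land R(z,y),\\
S(y):=\exists x\forall z.\,R(z,y)\toot x\approx z.
\end{gather*}
Equality and adjacency are symmetric, and we translate them using $\circ={\approx}$ and $\circ={\sim}$, respectively. An atom in $x,z$ becomes $x\circ z$. An atom in $x,y$ becomes $\exists z.\,R(z,y)\land x\circ z$, and one in $z,y$ becomes $\exists x.\,R(x,y)\land x\circ z$. An atom with a repeated variable becomes $\top$ for equality and $\bot$ for adjacency. Finally, relativise the quantifiers of $\varphi$ over $y$ to $S$, and add the conjunct $\forall x\exists y.\,S(y)\land R(x,y)$.

In any model of this conjunct, the $\approx$-classes form a simple graph under $\sim$, and they are exactly the sets $\{a\mid R(a,b)\}$ with $S(b)$. By induction on formulas, the translation holds iff $\varphi$ holds in this graph, where $x$ and $z$ denote their classes and $y$ denotes its set of members. Conversely, every finite simple graph arises in this way. Let $D$ consist of its singleton vertex sets and its edges, choose $\pi(a)\in a$ for each $a\in D$, and let $R(a,b)$ hold iff $\pi(a)\in b$.
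\end{proof}

Thus every signature in the undecidable case of Theorem~\ref{thm:KL} is covered by Theorem~\ref{thm:full}(b) or by Theorem~\ref{thm:binary}.

\section{Application: The Bernays--Sch\"onfinkel Class}\label{sec:app}

Since the normal form only appends universal quantifiers, it also applies inside decidable prefix classes. The function-free $\exists^*\forall^*$ sentences have the finite model property, and their satisfiability problem is NEXPTIME-complete~\cite{Lew}.

\begin{theorem}
Satisfiability, and equivalently finite satisfiability, of function-free gate sentences with prefix $\exists^*\forall^*$ is NEXPTIME-complete.
\end{theorem}

\begin{proof}
Only hardness needs proof. Let $\varphi$ be a function-free $\exists^*\forall^*$ sentence, with two vacuous existential quantifiers added in front. By Spira's balancing theorem~\cite{Spi}, its matrix can be converted in polynomial time into an equivalent negation normal form of depth $d=O(\log|\varphi|)$. The construction then uses $O(d+1)$ auxiliary symbols and rules, and each symbol has arity at most $2\cdot4^d\lambda$, which is polynomial in $|\varphi|$. So $\varphi^\dagger$ is computable in polynomial time. By Theorem~\ref{thm:nf}, it is an equisatisfiable function-free gate sentence with prefix $\exists^*\forall^*$.
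\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Scope and design choices}

We count distinct atoms, which is the measure under which two atoms were known to be decidable~\cite{LG}. If $\toot$ is a primitive connective, each atom of a gate sentence moreover occurs only once. Written with $\land$, $\lor$, and $\neg$ alone, the gate repeats its atoms. It is also not a Horn formula, so Theorem~\ref{thm:classes} lowers the number of atoms in~\cite{HW,DLPRW} without retaining their Horn form.

Unlike those of~\cite{KL}, our proofs are classical and have not been mechanised. The normal form looks suitable for a constructive treatment, since both model transformations of Section~\ref{sec:compress} are explicit and keep relations decidable over domains with decidable equality.

\subsection{Future work}

Two classification questions remain. The first is the gap for unary functions in Section~\ref{sec:class}. We have made no attempt to minimise $r_0$, and we do not know the least arity at which $\FSAT_3$ becomes undecidable there.

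The second concerns the prefix $\forall^*\exists$, for which Lewis and Goldfarb use six atoms. A sentence $\forall x\exists x'\forall\vec y.\,\gamma$ has a model on the same domains as $\forall xx'\vec y\,\exists w.\ F(x,w)\land(F(x,x')\to\gamma)$ with a new symbol $F$. So Theorem~\ref{thm:classes} yields a conservative reduction class with this prefix and five atoms. We do not know whether three suffice.

\end{document}
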